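\documentclass[12pt]{article}

\usepackage{amssymb,amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\ep}{\epsilon}
\newcommand{\et}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_\Omega}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[thm]
\newtheorem{cor}{Corollary}[thm]

\title{A short proof of boundary quasi-orthogonality for Euclidean
Laplace eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take the Laplace eigenfunctions of a bounded domain in $\mathbb{R}^d$,
with Dirichlet, Robin or mixed boundary conditions and eigenvalues $E_i$.
Barnett found a bilinear form on the boundary whose matrix in this basis has
diagonal entries $2E_i$ and off-diagonal entries bounded by $C(E_i-E_j)^2$.
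His proof solves a system of eight divergence relations by computer algebra,
once for equal and once for unequal eigenvalues.
We give a proof in a few lines, with no cases.
The divergence of one vector field supplies one factor $E_i-E_j$, and the
symmetry of the Laplacian supplies the other.
We also halve the constant $C$, and examine separately the boundary
regularity that the theorem presupposes.
\end{abstract}

\section{Introduction and main results}
\label{sec:main}

Fix a bounded Lipschitz domain $\Omega\subset\mathbb{R}^d$, $d\ge2$, and write
$\Gamma$ for its boundary and $\nn$ for the outward unit normal.
Given a closed set $\Gamma_D\subseteq\Gamma$ and a bounded real function
$\gamma$ on the rest of $\Gamma$, we study the eigenproblem
\[
  -\Delta\phi_i=E_i\phi_i \ \mbox{ in }\Omega,\qquad
  \phi_i=0 \ \mbox{ on }\Gamma_D,\qquad
  \partial_n\phi_i+\gamma\phi_i=0 \ \mbox{ on }\Gamma\setminus\Gamma_D .
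\]
As usual, this means that $\phi_i$ lies in the space $H^1_D$ of
$H^1(\Omega)$ functions vanishing on $\Gamma_D$, and that for all $w\in H^1_D$,
\be
  a(\phi_i,w):=\int_\Omega\nabla\phi_i\cdot\nabla w\,dV
  +\int_{\Gamma\setminus\Gamma_D}\!\gamma\phi_i w\,dA
  \;=\;E_i\ip{\phi_i}{w}.
\label{eq:weak}
\ee
The eigenfunctions are smooth inside $\Omega$. We take them real, with
$\ip{\phi_i}{\phi_j}=\delta_{ij}$.

Denote the position vector by $\rr$, and put $r=|\rr|$, $r_n=\rr\cdot\nn$,
$u_n=\nn\cdot\nabla u$ and $u_r=\partial_ru=\rr\cdot\nabla u$.
Barnett~\cite{barnett} introduced the boundary form
\be
  q(u,v;\et):=\oint_\Gamma\Big[\tfrac{d-2}{2}(u_nv+v_nu)
  +r_n\big(\tfrac{\et}{2}uv-\nabla u\cdot\nabla v\big)
  +u_rv_n+v_ru_n\Big]dA
\label{eq:q}
\ee
and the matrix $Q_{ij}:=q(\phi_i,\phi_j;E_i+E_j)$.
He works under the standing assumption that the Divergence Theorem is valid for
vector fields bilinear in two eigenfunctions and their gradients
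\cite[Appendix~A]{barnett}. We work in the same setting, and return to this
assumption below. Our aim is a short proof of his main result.

\begin{thm}[Quasi-orthogonality]
\label{thm:q}
Let $R=\max_{\Gamma}r$. Then
\[
  Q_{ii}=2E_i \quad\mbox{for all } i,\qquad\quad
  |Q_{ij}|\le\frac{R^2}{8}\,(E_i-E_j)^2\quad\mbox{for all } i\ne j .
\]
\end{thm}

The constant in~\cite{barnett} is $R^2/4$, and Section~3.2 of that paper asks
whether it is sharp. We see that it is not.
The consequence drawn there for narrow energy windows holds in operator norm.

\begin{cor}[Asymptotic orthogonality]
\label{cor:q}
Let $E>0$, and let $\tilde Q$ be the block of $Q$ indexed by the levels with
$|E_i-E|\le\ep_0$. Then
\[
  \Big\|\frac{\tilde Q}{2E}-I\Big\|\;\le\;
  \frac{\ep_0}{E}+\frac{R^2\ep_0^2}{4E},
\]
which tends to zero as $E\to\infty$ if $\ep_0=o(E^{1/2})$.
\end{cor}

For Dirichlet conditions,
$Q_{ij}=\oint_\Gamma r_n\,\partial_n\phi_i\,\partial_n\phi_j\,dA$, and the
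diagonal formula is Rellich's~\cite{rellich}.
Vergini and Saraceno~\cite{vs} based their scaling method for computing
eigenfunctions on the smallness of the nearby off-diagonal entries, from which
they extracted one factor $E_i-E_j$.
Barnett, Cohen and Heller~\cite{bch} predicted the square for chaotic
billiards, by recognizing the classical counterpart of $Q$ as a second time
derivative. Barnett and Hassell~\cite{bh} later used the bound for eigenvalue
inclusion, and its Neumann case is discussed in~\cite{bht}.

We know of two earlier proofs. The one in~\cite{barnett} expresses the
divergences of eight vector fields in terms of eight scalars. The resulting
$8\times8$ matrix is inverted symbolically when $E_i\ne E_j$, and a singular
system is solved when $E_i=E_j$.
The version in~\cite[Appendix~C]{que}, which is the paper that \cite{bh} and
\cite{bht} cite for the result, also starts from a list of divergence relations
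and treats the two cases separately.
Here we read off one vector field from (\ref{eq:q}), differentiate it as a
whole, and evaluate the one remaining term by (\ref{eq:weak}).
There is no system to solve. We never divide by an energy or by an energy
difference, so diagonal entries, degenerate levels and zero eigenvalues need no
special treatment.

Both ingredients are classical, and our contribution is the observation that
together they give the whole theorem.
The first is the multiplier identity of Rellich and
Morawetz~\cite{rellich,ml}, which we use in bilinear form at the mean of the two
energies. For Dirichlet conditions it gives the relation of~\cite{vs}; for
commutator versions on the diagonal see~\cite{ht,efg}.
The second is the formula for the matrix elements of the commutator of $\Delta$
with a function, familiar from sum rules~\cite{hs}.
The two steps are exact counterparts of the two time derivatives
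in~\cite{bch}.

Section~\ref{sec:proof} contains the entire proof.
The remaining material concerns the standing assumption, which is not proved
in~\cite{barnett}.
Section~\ref{sec:mixed} shows that for mixed conditions it cannot simply be
dropped, but that it becomes unnecessary if (\ref{eq:q}) is read as a limit from
the interior.
The Appendix proves it on every Lipschitz domain for Dirichlet, Neumann and
Robin conditions, and for mixed conditions whenever the normal derivatives are
square integrable.

\section{Proof of Theorem~\ref{thm:q}}
\label{sec:proof}

We derive Barnett's exact formula for $Q$ \cite[Lemma~1.1]{barnett} directly.

\begin{lem}
\label{lem:id}
For all $i,j$,
\[
  Q_{ij}\;=\;2E_i\delta_{ij}+\tfrac14(E_i-E_j)^2\,\ip{\phi_i}{r^2\phi_j}.
\]
\end{lem}

\noindent{\bf Proof.}
Put $u=\phi_i$, $v=\phi_j$, $\et=E_i+E_j$, $\ep=E_i-E_j$ and
$M=\partial_r+\frac{d-2}{2}$. The integrand of (\ref{eq:q}) is $\FF\cdot\nn$,
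where
\[
  \FF\;=\;(Mu)\nabla v+(Mv)\nabla u-(\nabla u\cdot\nabla v)\,\rr
  +\tfrac{\et}{2}\,uv\,\rr .
\]
Since $\nabla\cdot(f\rr)=(\partial_r+d)f$ and
$\nabla Mf=(\partial_r+\frac d2)\nabla f$, the product rule gives
\begin{align*}
  \nabla\cdot[(\nabla u\cdot\nabla v)\,\rr]
    &=\nabla Mu\cdot\nabla v+\nabla Mv\cdot\nabla u,\\
  \nabla\cdot[uv\,\rr]&=v\,Mu+u\,Mv+2uv .
\end{align*}
Thus the terms containing $\nabla Mu$ and $\nabla Mv$ cancel in
$\nabla\cdot\FF$, and
\begin{align}
  \nabla\cdot\FF
  &=\et uv+(Mu)\big(\Delta+\tfrac{\et}{2}\big)v
          +(Mv)\big(\Delta+\tfrac{\et}{2}\big)u
  \label{eq:rellich}\\
  &=\et uv+\tfrac{\ep}{2}\,(vu_r-uv_r),
  \label{eq:div}
\end{align}
because $(\Delta+\frac{\et}{2})v=\frac{\ep}{2}v$ and
$(\Delta+\frac{\et}{2})u=-\frac{\ep}{2}u$.

Now test (\ref{eq:weak}) for $u$ with $r^2v\in H^1_D$, test it for $v$ with
$r^2u\in H^1_D$, and subtract. The terms $r^2\nabla u\cdot\nabla v$ and
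$\gamma r^2uv$ cancel, leaving
\be
  \ep\,\ip{u}{r^2v}\;=\;a(u,r^2v)-a(v,r^2u)
  \;=\;2\int_\Omega(vu_r-uv_r)\,dV .
\label{eq:test}
\ee
By the Divergence Theorem, (\ref{eq:div}) and (\ref{eq:test}),
\[
  Q_{ij}\;=\;\int_\Omega\nabla\cdot\FF\,dV
  \;=\;\et\,\delta_{ij}+\tfrac14\ep^2\ip{u}{r^2v}.
  \tag*{$\square$}
\]

Taking $i=j$ gives $Q_{ii}=2E_i$. For $i\ne j$, orthogonality lets us replace
$r^2$ in the Lemma by $r^2-R^2/2$, whose modulus is at most $R^2/2$ on $\Omega$.
Cauchy--Schwarz then gives $|Q_{ij}|\le R^2(E_i-E_j)^2/8$, and
Theorem~\ref{thm:q} is proved. \hfill$\square$

\medskip

As in~\cite{barnett}, the origin is arbitrary. Placing it at the center of the
smallest ball containing $\Omega$ minimizes $R$, and gives a constant determined
by the shape of $\Omega$ alone.

\medskip

\noindent{\bf Proof of Corollary~\ref{cor:q}.}
On the levels in the window, let $L=\mathrm{diag}(E_i-E)$ and
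$B_{ij}=\ip{\phi_i}{(r^2-R^2/2)\phi_j}$, so that $\|L\|\le\ep_0$ and
$\|B\|\le R^2/2$. By Lemma~\ref{lem:id},
$\tilde Q-2EI=2L+\frac14[L,[L,B]]$, which has norm at most
$2\ep_0+R^2\ep_0^2/2$. \hfill$\square$

\section{Mixed boundary conditions}
\label{sec:mixed}

The standing assumption entered Section~\ref{sec:proof} only through the
equality
\be
  \oint_\Gamma\FF\cdot\nn\,dA\;=\;\int_\Omega\nabla\cdot\FF\,dV .
\label{eq:gauss}
\ee
In~\cite{barnett} it is expected to hold for all the boundary conditions
considered. However, at a smooth junction of Dirichlet and Neumann conditions
the Rellich identity is known to acquire an extra term~\cite{grisvard,clo}.

\subsection{A half-disc}

The following example shows that no proof of Theorem~\ref{thm:q} can do without
some such assumption, if (\ref{eq:q}) is taken literally.
Use polar coordinates $(\rho,\theta)$ about the point $(c,0)\in\mathbb{R}^2$,
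and let $\Omega=\{0<\rho<1,\ 0<\theta<\pi\}$. Impose the Neumann condition on
the radius $\theta=\pi$ and the Dirichlet condition elsewhere. The function
\[
  \phi\;=\;\frac{2}{\sqrt{\pi\rho}}\,\sin(\pi\rho)\,\sin\frac{\theta}{2},
\]
a multiple of $J_{1/2}(\pi\rho)\sin(\theta/2)$, is a normalized eigenfunction in
$H^1_D$ with $E=\pi^2$.
The integrand of (\ref{eq:q}) vanishes on the diameter, since $r_n=0$ there,
while $\phi_r=0$ on its Dirichlet half and $\phi_n=0$ on its Neumann half.
On the arc the integrand is $r_n\phi_n^2$. Therefore
\[
  q(\phi,\phi;2E)\;=\;4\pi\int_0^\pi(1+c\cos\theta)\sin^2\frac\theta2\,d\theta
  \;=\;(2-c)\,E,
\]
which differs from $2E$ whenever $c\neq0$.

\subsection{The limit from the interior}

The missing flux in this example is concentrated at the junction, and is
recovered by approaching $\Gamma$ from inside.
In the general setting of Section~\ref{sec:main}, let $\Omega_k$ be smooth open
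sets increasing to $\Omega$, with $\overline{\Omega_k}\subset\Omega$.
The field $\FF$ is smooth in $\Omega$, and (\ref{eq:div}) shows that
$\nabla\cdot\FF\in L^1(\Omega)$. Hence
\[
  \lim_{k\to\infty}\oint_{\partial\Omega_k}\FF\cdot\nn\,dA
  \;=\;\int_\Omega\nabla\cdot\FF\,dV
\]
for every choice of the $\Omega_k$. If $Q_{ij}$ is defined as this limit, then
Section~\ref{sec:proof} proves Theorem~\ref{thm:q} for every $\Gamma_D$ and
$\gamma$, with no regularity assumption on the eigenfunctions.

\section*{Appendix A: The Divergence Theorem on Lipschitz domains}

Here we verify (\ref{eq:gauss}) for the integral over $\Gamma$ itself.
Results of this kind are due to Ne\v{c}as (see~\cite[Theorem~4.24]{mclean}),
Ancona~\cite{ancona}, and Costabel and Dauge~\cite{cd}. For completeness we give
a direct argument by the standard method of translations. Since $\FF$ is
bilinear, weak convergence on the boundary will be enough.

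Let $u\in H^1(\Omega)\cap C^\infty(\Omega)$ with $\Delta u\in L^2(\Omega)$.
We say that $u$ has normal derivative $u_n\in L^2(\Gamma)$ if
\be
  \int_\Omega(\nabla u\cdot\nabla z+z\,\Delta u)\,dV=\oint_\Gamma u_nz\,dA
  \qquad\mbox{for all } z\in H^1(\Omega).
\label{eq:green}
\ee
Call $u$ \emph{admissible} if it has such a normal derivative or lies in
$H^1_0(\Omega)$. All Dirichlet eigenfunctions are admissible. So are all Neumann
and Robin eigenfunctions, for which $u_n=-\gamma u$.

\begin{lem}
\label{lem:approx}
An admissible $u$ has a normal derivative in $L^2(\Gamma)$ and a trace in
$H^1(\Gamma)$. Define $\nabla u$ on $\Gamma$ as the tangential gradient plus
$u_n\nn$. Then there are $u^{(k)}\in C^\infty(\overline\Omega)$ with
$u^{(k)}\to u$ in $H^1(\Omega)$, $\Delta u^{(k)}\to\Delta u$ in $L^2(\Omega)$,
and $\nabla u^{(k)}\to\nabla u$ weakly in $L^2(\Gamma)$.
\end{lem}

\noindent{\bf Proof.}
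Multiplication by a smooth cutoff preserves admissibility, and a function
compactly supported in $\Omega$ needs no approximation. By a partition of unity
we may therefore suppose that $\Omega=\{x_d>f(x')\}$ with $f$ Lipschitz, and that
$u$ has bounded support. Write $\|\cdot\|$ for the norm of $L^2(\Omega)$.

For $t>0$ the translate $u^t(x)=u(x',x_d+t)$ is smooth on $\overline\Omega$, and
$\|u-u^t\|\le t\|\nabla u\|$. As $t\to0$ we have $u^t\to u$ in $H^1(\Omega)$ and
$\Delta u^t\to\Delta u$ in $L^2(\Omega)$.
Let $m(t)$ be the integral of $|\nabla u|^2$ over the layer $0<x_d-f(x')<t$.
With $K=(1+\|\nabla f\|_\infty^2)^{1/2}$, Fubini's theorem gives
\be
  \int_0^t\|\nabla u^s\|_{L^2(\Gamma)}^2\,ds\;\le\;K\,m(t).
\label{eq:layer}
\ee

We claim that $m(t)=O(t)$.
If $u\in H^1_0(\Omega)$, extend it by zero and put
$z=u-u^{-t}\in H^1_0(\Omega)$. Then $z=u$ in the layer,
$\|\nabla u^{-t}\|=\|\nabla u\|$ and $\|z\|\le t\|\nabla u\|$, so
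\[
  m(t)\le\|\nabla z\|^2=2\ip{\nabla u}{\nabla z}=-2\ip{\Delta u}{z}=O(t).
\]
If instead (\ref{eq:green}) holds, put $z=u-u^t$. On $\Gamma$ we have
$z=-\int_0^t\partial_{x_d}u^s\,ds$, so $\|z\|_{L^2(\Gamma)}^2\le Kt\,m(t)$ by
(\ref{eq:layer}). Then (\ref{eq:green}) gives
\[
  m(t)=\|\nabla u\|^2-\|\nabla u^t\|^2\le2\ip{\nabla u}{\nabla z}
  \le2\|u_n\|_{L^2(\Gamma)}\sqrt{Kt\,m(t)}+O(t),
\]
and again $m(t)=O(t)$.

By the claim and (\ref{eq:layer}), there are $s_k\downarrow0$ such that the
gradients of $u^{(k)}:=u^{s_k}$ are bounded in $L^2(\Gamma)$. After passing to a
subsequence they converge weakly to some $\mathbf{G}$.
Taking the limit in (\ref{eq:green}) for $u^{(k)}$ shows that $u$ has normal
derivative $\mathbf{G}\cdot\nn$.
The traces of $u^{(k)}$ converge to that of $u$ in $L^2(\Gamma)$ and are bounded
in $H^1(\Gamma)$. So the trace of $u$ lies in $H^1(\Gamma)$, and its tangential
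gradient is the tangential part of $\mathbf{G}$. \hfill$\square$

\medskip

Now let $u$ and $v$ be admissible, with approximations $u^{(k)}$ and $v^{(l)}$.
Identity (\ref{eq:rellich}) holds for any two smooth functions and any constant
$\et$. Hence $q(u^{(k)},v^{(l)};\et)$ equals the integral over $\Omega$ of the
right side of (\ref{eq:rellich}) for this pair.
Let $k\to\infty$ with $l$ fixed, and then let $l\to\infty$. At each stage, every
term pairs a weakly convergent sequence in $L^2(\Gamma)$ or $L^2(\Omega)$ with a
fixed element of the same space. Both sides therefore converge, and the result
is (\ref{eq:gauss}).

\begin{thebibliography}{99}

\bibitem{barnett}
A.~H. Barnett, \emph{Quasi-orthogonality on the boundary for Euclidean Laplace
eigenfunctions}, arXiv:math-ph/0601006.

\bibitem{rellich}
F.~Rellich, \emph{Darstellung der Eigenwerte von $\Delta u+\lambda u=0$ durch
ein Randintegral}, Math. Z. {\bf 46} (1940), 635--636.

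\bibitem{vs}
E.~Vergini and M.~Saraceno, \emph{Calculation by scaling of highly excited
states of billiards}, Phys. Rev. E {\bf 52} (1995), 2204--2207.

\bibitem{bch}
A.~H. Barnett, D.~Cohen and E.~J. Heller, \emph{Deformations and dilations of
chaotic billiards: dissipation rate, and quasiorthogonality of the boundary wave
functions}, Phys. Rev. Lett. {\bf 85} (2000), 1412--1415.

\bibitem{bh}
A.~H. Barnett and A.~Hassell, \emph{Boundary quasi-orthogonality and sharp
inclusion bounds for large Dirichlet eigenvalues}, SIAM J. Numer. Anal.
{\bf 49} (2011); arXiv:1006.3592.

\bibitem{bht}
A.~H. Barnett, A.~Hassell and M.~Tacy, \emph{Comparable upper and lower bounds
for boundary values of Neumann eigenfunctions and tight inclusion of
eigenvalues}, Duke Math. J. {\bf 167} (2018); arXiv:1512.04165.

\bibitem{que}
A.~H. Barnett, \emph{Asymptotic rate of quantum ergodicity in chaotic Euclidean
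billiards}, Comm. Pure Appl. Math. {\bf 59} (2006); arXiv:math-ph/0512030.

\bibitem{ml}
C.~S. Morawetz and D.~Ludwig, \emph{An inequality for the reduced wave operator
and the justification of geometrical optics}, Comm. Pure Appl. Math. {\bf 21}
(1968), 187--203.

\bibitem{ht}
A.~Hassell and T.~Tao, \emph{Upper and lower bounds for normal derivatives of
Dirichlet eigenfunctions}, Math. Res. Lett. {\bf 9} (2002), 289--305.

\bibitem{efg}
J.~G. Esteve, F.~Falceto and P.~R. Giri, \emph{Boundary contributions to the
hypervirial theorem}, arXiv:1201.4281.

\bibitem{hs}
E.~M. Harrell and J.~Stubbe, \emph{On trace identities and universal eigenvalue
estimates for some partial differential operators}, Trans. Amer. Math. Soc.
{\bf 349} (1997), 1797--1809.

\bibitem{grisvard}
P.~Grisvard, \emph{Contr\^olabilit\'e exacte des solutions de l'\'equation des
ondes en pr\'esence de singularit\'es}, J. Math. Pures Appl. {\bf 68} (1989),
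215--259.

\bibitem{clo}
P.~Cornilleau, J.-P. Loh\'eac and A.~Osses, \emph{Nonlinear Neumann boundary
stabilization of the wave equation using rotated multipliers}, arXiv:0710.1959.

\bibitem{mclean}
W.~McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations},
Cambridge University Press, 2000.

\bibitem{ancona}
A.~Ancona, \emph{A note on the Rellich formula in Lipschitz domains},
Publ. Mat. {\bf 42} (1998), 223--237.

\bibitem{cd}
M.~Costabel and M.~Dauge, \emph{Un r\'esultat de densit\'e pour les \'equations
de Maxwell r\'egularis\'ees dans un domaine lipschitzien}, C. R. Acad. Sci.
Paris S\'er. I Math. {\bf 327} (1998), 849--854.

\end{thebibliography}

\end{document}
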